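\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Le}{\mathrm{Le}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\begin{document}
\title{Quenching of flames by shear flows at non-unit Lewis number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the system for temperature and fuel in a strong shear flow, with ignition kinetics and unequal diffusivities. When the diffusivities are equal, the flow is known to quench all flames or not according to the width of the widest plateau of its profile. We extend this dichotomy to the system, which has no comparison principle.

The critical width is identified in two regimes: Lewis number near one with any ignition temperature, and any Lewis number with low ignition temperature. For Lewis numbers above one, the persistence statement requires the plateau to lie at an extremum of the profile. We also show that, for ignition temperatures below a threshold depending only on the Lewis number, the size of quenchable flames grows at most linearly in the amplitude.

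The main tool is a pointwise lower bound on the enthalpy, uniform in time and amplitude, which is produced by Taylor dispersion.
\end{abstract}
\maketitle

\section{Introduction}

The temperature $T$ and the fuel concentration $n$ of a premixed flame in a prescribed shear flow obey
\begin{equation}\label{sys}
\begin{aligned}
T_t+Au(y)T_x&=\Delta T+g(T)n,\\
n_t+Au(y)n_x&=d\,\Delta n-g(T)n,\qquad d=1/\Le .
\end{aligned}
\end{equation}
Lengths are measured in laminar front widths. The point $z=(x,y)$ lies in $D=\R\times\mathbb T$, where $\mathbb T=\R/H\mathbb Z$. The amplitude is $A\ge0$, and the profile $u\in C^1(\mathbb T)$ is nonconstant with mean zero. A \emph{plateau} is a maximal interval on which $u$ is constant. The rate $g$ is Lipschitz and nondecreasing, and for some $\theta_0\in(0,1)$
\[
g=0\text{ on }[0,\theta_0],\qquad 0<g(T)\le\min(T,1)\text{ for }T>\theta_0 .
\]
A \emph{flame of length $L$} is a solution whose initial data satisfy
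\[
\one_{\{|x|\le L/2\}}\le T_0\le\one_{\{|x|\le L\}},\qquad n_0=1-T_0 .
\]
It exists globally, with $T\ge0$ and $0\le n\le1$. If $\sup T(t)\le\theta_0$ at some time, the reaction stops and $T\to0$ uniformly; the flame \emph{becomes extinct}. Otherwise it \emph{survives}.

\begin{definition}
The profile $u$ is \emph{quenching} if, for each $L$, all flames of length $L$ become extinct once $A$ is large enough. It is \emph{strongly quenching} if this happens whenever $L\le cA$, for some $c>0$. It is \emph{flame-holding} if there is $L_1$ such that every flame of length $L\ge L_1$ survives for every $A\ge0$.
\end{definition}

For $\Le=1$ we have $T+n\equiv1$, and (\ref{sys}) is a scalar equation with nonlinearity $f(T)=g(T)(1-T)$. Its study goes back to Kanel' \cite{Ka} without flow and to Roquejoffre \cite{Ro} with a shear flow. Constantin, Kiselev and Ryzhik \cite{CKR} introduced the first two notions above. They proved that profiles satisfying H\"ormander's condition, possibly outside a small interval, are strongly quenching, and that a wide plateau makes the profile flame-holding. Kiselev and Zlato\v s \cite{KZ} closed the gap: there is a critical width $\ell$, and $u$ is quenching if all plateaus are shorter than $\ell$ and not quenching if one is longer. Reactions without cutoff are treated in \cite{Z} and cellular flows in \cite{FKR}.

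The width $\ell$ is defined in \cite{KZ} through a Dirichlet problem. Lemmas \ref{decay} and \ref{spread} below show that $\ell=\ell(f)$, where
\begin{equation}\label{ell}
\ell(f)^{-2}=\sup_{0\ne\psi\in H^1_0(0,1)}\frac{2\int_0^1F(\psi)\,dy}{\int_0^1\psi'^2\,dy},\qquad F(s)=\int_0^sf,
\end{equation}
and $f$ is extended by zero outside $[0,1]$.

For $\Le\ne1$, only one direction of this theory has been available. As observed in \cite{CKR,KZ}, the bound $n\le1$ transfers the quenching results to (\ref{sys}), with $f$ replaced by the larger function $g$, and hence $\ell$ by a smaller width. Survival requires a lower bound on the fuel for all time. We know of no earlier result showing that some profile fails to quench (\ref{sys}), or bounding the size of quenchable flames in terms of $A$. This paper provides both.

We call a plateau \emph{admissible} if $\Le\le1$, or if $u$ takes its maximum or its minimum on it. Our first result contains the dichotomy of \cite{KZ}, for the rates considered here, as the case $\Le=1$.

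\begin{thm}\label{t1}
Fix $g$ and $u$. For all $\Le$ sufficiently close to $1$:

{\rm(i)} if every plateau is shorter than $\ell(f)$, then $u$ is quenching;

{\rm(ii)} if some admissible plateau is longer than $\ell(f)$, then $u$ is flame-holding.
\end{thm}

The next result allows any Lewis number. It shows that at low ignition temperature the critical width is $\pi$.

\begin{thm}\label{t2}
Fix $u$ and any $\Le\in(0,\infty)$. Let $g(T)=g_0((T-\theta_0)_+)$, where $g_0$ is a fixed nondecreasing Lipschitz function with $0\le g_0(s)\le\min(s,1)$ and $g_0'(0)=1$.

{\rm(i)} If every plateau is shorter than $\pi$, then $u$ is strongly quenching.

{\rm(ii)} If some admissible plateau is longer than $\pi$, then $u$ is flame-holding for all sufficiently small $\theta_0$.
\end{thm}

Part (i) follows from \cite{KZ} and is included to show that (ii) is sharp. Together with the next theorem, it shows that the linear law of \cite{CKR} has the right order for the system.

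\begin{thm}\label{t3}
There is $\theta_*(\Le)>0$, depending only on $\Le$ and tending to $1$ as $\Le\to1$, with the following property. If $\theta_0<\theta_*(\Le)$, then for every $u$ there is $C_0=C_0(u,g,\Le)$ such that all flames of length $L\ge C_0(1+A)$ survive.
\end{thm}

To state our substitute for the identity $T+n=1$, let $\chi$ be a periodic solution of $-\chi''=u$ and put
\[
\sigma=\frac1H\int_{\mathbb T}\chi'^2\,dy,\qquad \kappa_d=d+\frac{\sigma A^2}d .
\]
Then $\kappa_1$ and $\kappa_d$ are the Taylor diffusivities of heat and fuel. For $\Le<1$ the fuel has the larger molecular diffusivity, but $\kappa_d\le\kappa_1$ as soon as $\sigma A^2\ge d$. This inversion is known in the combustion literature; see \cite{DR} and the references there.

\begin{thm}\label{t4}
Let $\eps,\delta\in(0,1)$. There is $\mu=\mu(u,\Le,\eps,\delta)\in(0,1]$, independent of $g$, $L$ and $A$, such that whenever $\kappa_d\le\kappa_1$,
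\begin{equation}\label{enth}
n\ge1-\eps-T/\mu\qquad\text{in }[\delta,\infty)\times D .
\end{equation}
If $\Le$ is close enough to $1$, one may take $\mu=1-\eps$.
\end{thm}

Without flow and for $\Le\ge1$, a bound of this type follows from the comparison of heat kernels due to Martin and Pierre \cite{MP}. It was used to obtain a scalar differential inequality in \cite{CQ,LRR}. For $\Le<1$ that comparison goes the wrong way, and the point of Theorem \ref{t4} is that a strong shear reverses it at long times. When $\kappa_d>\kappa_1$ we control the enthalpy only on average, in the spirit of \cite{HLV}, or near a flame that no fluid can overtake. This is the origin of the admissibility condition. We do not know whether it can be removed for $\Le>1$.

Section 2 contains the linear estimates and the proof of Theorem \ref{t4}. The quenching statements are proved in Section 3, Theorem \ref{t3} in Section 4, and the flame-holding statements in Section 5.

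\section{The linear problem}

Fix $\Lambda\ge2$ with $\bar d:=\max(d,1/d)\le\Lambda$, and set $a=1+A$. Unless stated otherwise, the constants $C,c>0$ depend only on $u$ and $\Lambda$. Note that $\kappa_1$ and $\kappa_d$ are comparable to $a^2$, and that $\bar d^{-1}\le\kappa_1/\kappa_d\le\bar d$. We write $G_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$ and $\Gamma_t=G_t/H$.

Let $P^d_t$ be the semigroup generated by $d\Delta-Au\partial_x$. Its kernel $p^d_t(z,z')$ is the transition density of
\[
X_t=x-A\int_0^tu(Y_s)\,ds+\sqrt{2d}\,B_t,\qquad Y_t=y+\sqrt{2d}\,W_t,
\]
with $B,W$ independent Brownian motions. As a function of $z$, it is the transition density from $z'$ for the profile $-u$. By It\^o's formula,
\[
\int_0^tu(Y_s)\,ds=\frac{\chi(y)-\chi(Y_t)}d+\sqrt{\frac2d}\int_0^t\chi'(Y_s)\,dW_s .
\]
Since $\E\int_0^t\chi'(Y_s)^2ds=\sigma t+O(1)$, we obtain, for both $u$ and $-u$,
\begin{gather}
\E|X_t-x|^2\le4\kappa_dt+Ca^2,\label{mom}\\
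\mathbb P\Big(\sup_{s\le t}|X_s-x|\ge a\varrho\Big)\le Ce^{-c\varrho^2/t}\qquad(t\ge1,\ \varrho>0).\label{tail}
\end{gather}

Put $m=1-n$ and $\omega=g(T)n$; both take values in $[0,1]$. Heat and consumed fuel have the same source
\[
\Omega(ds,dz)=\omega\,ds\,dz+T_0\,\delta_0(ds)\,dz .
\]
That is,
\[
T(t,z)=\int_{s\le t}p^1_{t-s}(z,z')\,\Omega(ds,dz'),\qquad
m(t,z)=\int_{s\le t}p^d_{t-s}(z,z')\,\Omega(ds,dz').
\]
We call $t-s$ the \emph{age} of a source, and split $T=T^{<\tau}+T^{\ge\tau}$ and $m=m^{<\tau}+m^{\ge\tau}$ by age. As $\omega\le T$, we have
\begin{equation}\label{crude}
T\le e^tP^1_tT_0,\qquad \int_Dm(t)=\Omega([0,t]\times D)=\int_DT(t)\le2LHe^t .
\end{equation}
There is also a local bound:
\begin{equation}\label{mass}
\Omega\big([t-R^2,t]\times\{|x-x_0|\le aR\}\big)\le CaR\qquad(R\ge1).
\end{equation}
Indeed, by (\ref{tail}) at least half of this mass contributes to the integral of $m(t)\le1$ over $\{|x-x_0|\le CaR\}$.

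We first compare the two kernels at bounded times. Define
\[
\rho_t(d,\mu)=\sup_{A,z}\int_D\big(p^d_t(z,z')-\mu^{-1}p^1_t(z,z')\big)_+dz' .
\]
Let $q_t(y)$ be the probability that $y+\sqrt2W$ stays in a plateau up to time $t$. It vanishes unless $y$ is interior to a plateau.

\begin{lemma}\label{short}
Let $0<\delta<\tau$. Uniformly in $t\in[\delta,\tau]$:

{\rm(i)} $\rho_t(d,1)\to0$ as $d\to1$;

{\rm(ii)} for fixed $d$, $\rho_t(d,\mu)\to0$ as $\mu\to0$;

{\rm(iii)} as $L/A\to0$, uniformly in $z$,
\[
P^1_t\one_{\{|x|\le L\}}(z)\le q_t(y)\,(G_t*\one_{[-L,L]})(x-Au(y)t)+o(1).
\]
\end{lemma}

Part (iii) is essentially Lemma 2.2 of \cite{KZ}. We prove all three parts by the fibering method \cite{DL}.

\begin{proof}
For $y\in\R$ and $\beta>0$, let $\nu_{y,\beta}$ be the law on $\R^2$ of
\[
\Psi_{y,\beta}(W)=\Big(\int_0^1u(y+\beta W_s)\,ds,\ y+\beta W_1\Big).
\]
Call a path \emph{regular} if $u'(y+\beta W)\not\equiv0$.

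{\bf Step 1. The map $(y,\beta)\mapsto\nu_{y,\beta}$ is continuous in total variation.}
We use an elementary fact. Suppose that $\Psi_j\to\Psi$ in $C^1_{loc}(\R^i;\R^i)$, and that $\varphi\in L^1$ vanishes where $\det\nabla\Psi=0$. Then the image of $\varphi$ under $\Psi$ is absolutely continuous, and its images under $\Psi_j$ converge to it in total variation. To see this, approximate $\varphi$ in $L^1$ by finite sums of continuous functions supported in small balls on which $\Psi$ is a diffeomorphism, and change variables.

Let $e_0(s)=s$, and let $e_1,e_2,\ldots\in C_c^\infty(0,1)$ be nonzero and dense in $L^1(0,1)$. Split the regular paths into sets $E_k$, according to the first $k\ge1$ with $\int u'(y+\beta W)e_k\,ds\ne0$. For each $k$ we can write
\[
W=\tilde W+\alpha_0e_0+\alpha_1e_k,
\]
where $(\alpha_0,\alpha_1)$ is a nondegenerate Gaussian vector, continuous in $W$ and independent of $\tilde W$. On $E_k$ the map $(\alpha_0,\alpha_1)\mapsto\Psi_{y,\beta}$ has nonzero Jacobian. Given $(y_j,\beta_j)\to(y,\beta)$, apply the fact above for each $\tilde W$, then integrate in $\tilde W$ and sum in $k$ by dominated convergence. This handles the regular paths, and shows that they contribute an absolutely continuous measure.

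Almost every remaining path stays in the interior of a plateau. For such a path, the first component of $\Psi_{y_j,\beta_j}$ equals $u(y)$ for large $j$, and the fact with $i=1$ applies to the second component. These paths give the singular part of $\nu_{y,\beta}$.

{\bf Step 2. For fixed $y$, the measures $\nu_{y,\beta}$ are mutually equivalent.}
The singular part is a point mass at $u(y)$ times a Dirichlet heat kernel of the plateau, which is positive for every $\beta$. The absolutely continuous part is carried by the image $O_y$ of the regular paths, and $O_y$ does not depend on $\beta$.

Take a path $W_*\in E_k$. For all $\tilde W$ near $\tilde W_*$, the planar maps of Step 1 are local diffeomorphisms covering one fixed neighborhood of $\Psi_{y,\beta}(W_*)$. Such $\tilde W$ have positive probability. Hence $O_y$ is open and the density is positive almost everywhere on it.

{\bf Step 3.} The measure $p^d_t(z,\cdot)$ is the image of $\nu_{y,\sqrt{2dt}}\otimes G_{dt}$ under
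\[
(V,Y,B)\mapsto(x-AtV+B,\ Y\bmod H).
\]
This map does not depend on $d$, and taking images does not increase the mass of the positive part of a signed measure. Thus (i) follows from Step 1.

The mass of $(\nu_{y,\beta'}-K\nu_{y,\beta})_+$ is continuous in $(y,\beta,\beta')$, and by Step 2 it decreases to zero as $K\to\infty$. By Dini's theorem the convergence is uniform on compact sets. The same holds for the Gaussian factors, and (ii) follows.

In (iii), the singular part gives the first term. The absolutely continuous parts form a compact subset of $L^1(\R^2)$. They therefore give uniformly small mass to the strips on which $V$ lies in an interval of length $2L/(At)$.
\end{proof}

Let $\eps,\delta,\tau>0$ and $\delta'=\min(\delta,\eps/2)$. Since $\omega,T_0\le1$, for $t\ge\delta$ we have
\[
m^{<\tau}-T^{<\tau}/\mu\le\delta'+(1+\tau)\sup_{\delta'\le s\le\tau}\rho_s(d,\mu).
\]
Hence, for all $A$ and $g$,
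\begin{equation}\label{recent}
m^{<\tau}\le T^{<\tau}/\mu+\eps\qquad\text{for }t\ge\delta,
\end{equation}
provided either that $\mu$ is small enough, or that $\mu\le1$ and $d$ is close enough to $1$. In the second case also $T^{<\tau}\le m^{<\tau}+\eps$, because the positive and negative parts of $p^d_t-p^1_t$ have equal mass.

For long times we need a local limit theorem that is uniform in $A$. A plateau makes the kernel too concentrated for a purely pointwise statement, so we allow a remainder of small mass.

\begin{lemma}\label{long}
For $t\ge2\Lambda$,
\[
|p^d_t(z,z')-\Gamma_{\kappa_dt}(x-x')|\le\frac C{at}\one_{\{|x-x'|\le at^{3/4}\}}+r_t(z,z'),
\]
where $r_t\ge0$ and $\int r_t\,dz'\le Ce^{-c\sqrt t}$.
\end{lemma}

\begin{proof}
We follow the spectral method of \cite{Na}. With $Y=y+\sqrt2W$, define
\[
\mathcal K_t(\zeta)\varphi(y)=\E\big[e^{-i\zeta\int_0^tu(Y_s)ds}\varphi(Y_t)\big],
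\]
and use the same symbol for the kernel of this operator. Then
\begin{equation}\label{ft}
\int e^{ik(x'-x)}p^d_t(z,z')\,dx'=e^{-dk^2t}\,\mathcal K_{dt}(kA/d)(y,y').
\end{equation}
For $t\ge2$, write $t=j+t'$ with $j$ an integer and $t'\in[1,2)$. The operator $\mathcal K_{t'}(\zeta)$ is bounded from $L^1$ to $L^\infty$, uniformly in $\zeta$. So bounds for $\mathcal K_1^j$ on $L^\infty(\mathbb T)$ give pointwise bounds for the kernel of $\mathcal K_t=\mathcal K_1^j\mathcal K_{t'}$.

{\bf Step 1. Low frequencies.}
The operator $\mathcal K_1(\zeta)$ is analytic in $\zeta$, and $\mathcal K_1(0)$ has a spectral gap. The principal eigenvalue of $\partial_y^2-i\zeta u$ is $-\sigma\zeta^2+O(\zeta^3)$, and its projection differs from the average over $\mathbb T$ by $O(\zeta)$. Hence, for $|\zeta|\le\zeta_0$ with $\zeta_0$ small,
\[
\mathcal K_t(\zeta)(y,y')=H^{-1}e^{-\sigma\zeta^2t}+O\big(|\zeta|e^{-c\zeta^2t}+e^{-ct}\big).
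\]

{\bf Step 2. High frequencies.}
Take an interval on which $|u'|\ge c$, and a nonzero function $0\le e\in C_c^\infty(1/2,1)$. Write $W=\tilde W+\alpha e$, with $\alpha$ Gaussian and independent of $\tilde W$. With probability at least $c$, uniformly in $y$, the path $y+\sqrt2\tilde W$ stays in the middle half of that interval during $[1/2,1]$.

On this event and for small $|\alpha|$, the $\alpha$-derivative of $\int_0^1u(Y_s)ds$ has modulus between two positive constants, while $Y_1$ does not depend on $\alpha$. So the conditional law of the integral given $\tilde W$ dominates a translate of $cU$, where $U$ is a fixed smooth probability density with small support. Therefore
\[
\mathcal K_1(\zeta)=\mathcal Q(\zeta)+\hat U(\zeta)\mathcal S(\zeta).
\]
Here $\mathcal Q$ and $\mathcal S$ are Fourier transforms of nonnegative kernels whose masses add up to one for each $y$, and the mass of the second is at least $c$.

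It follows that $\|\mathcal Q\|\le1-c$ and $\|\mathcal K_1(\zeta)\|\le1-c(1-|\hat U(\zeta)|)$. For $|\zeta|\ge\zeta_0$, telescoping gives $\|\mathcal K_1^j-\mathcal Q^j\|\le Cj|\hat U(\zeta)|e^{-cj}$.

{\bf Step 3.} Combining the two steps, for all real $\zeta$,
\[
\mathcal K_t(\zeta)=H^{-1}e^{-\sigma\zeta^2t}+\mathcal Q^j\mathcal K_{t'}
+O\Big(|\zeta|e^{-c\zeta^2t}+\frac{e^{-ct}}{1+\zeta^2}\Big).
\]
Insert this in (\ref{ft}) and invert the Fourier transform. The first term gives $\Gamma_{\kappa_dt}$. The second gives a nonnegative kernel of mass at most $Ce^{-ct}$. The third is bounded by
\[
C\int\Big(A|k|e^{-ca^2k^2t}+\frac{e^{-ct}}{1+a^2k^2}\Big)dk\le\frac C{at}.
\]
Finally, by (\ref{tail}), both $p^d_t$ and $\Gamma_{\kappa_dt}$ have mass at most $Ce^{-c\sqrt t}$ in the region $|x-x'|>at^{3/4}$. We include these tails in $r_t$.
\end{proof}

The errors in Lemma \ref{long} are summable over all ages. For $\tau\ge2\Lambda$,
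\begin{equation}\label{old}
\int_{s\le t-\tau}\big|p^d_{t-s}(z,z')-\Gamma_{\kappa_d(t-s)}(x-x')\big|\,\Omega(ds,dz')\le C\tau^{-1/4},
\end{equation}
and the same holds with $p^1$ and $\kappa_1$. Indeed, apply (\ref{mass}) with $R=(2\varrho)^{3/4}$. It shows that the first error term contributes at most $C\varrho^{-1/4}$ for ages in $[\varrho,2\varrho]$, and we sum over $\varrho=2^j\tau$. The term $r_t$ is handled by $\omega,T_0\le1$.

\begin{proof}[Proof of Theorem \ref{t4}]
If $\kappa_d\le\kappa_1$, then $\Gamma_{\kappa_ds}\le\bar d^{1/2}\,\Gamma_{\kappa_1s}$ for all $s>0$. By (\ref{old}) we can fix $\tau=\tau(u,\Lambda,\eps)$ such that
\[
m^{\ge\tau}\le\bar d^{1/2}\,T^{\ge\tau}+\eps/2 .
\]
Add (\ref{recent}), with $\eps/2$ in place of $\eps$ and with $\mu\le\bar d^{-1/2}$. This gives $m\le T/\mu+\eps$, which is (\ref{enth}). For $d$ near $1$ the choice $\mu=1-\eps$ is allowed.
\end{proof}

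\section{Quenching by a shear flow}

In Lemmas \ref{decay} and \ref{spread}, $f\not\equiv0$ denotes any nonnegative Lipschitz function supported in an interval $[\theta,\theta']\subset(0,1]$. Only functions with $\max\psi>\theta$ matter in (\ref{ell}), and they satisfy $\int\psi'^2\ge4\theta^2$. Hence $\ell(f)$ is continuous under uniform convergence of $f$, as long as $\theta$ stays away from zero.

\begin{lemma}\label{decay}
Let $h<\ell(f)$. Let $\Phi$ solve $\Phi_t=\Delta\Phi+f(\Phi)$ in $\R\times(0,h)$, with zero boundary values and initial data $\one_{\{|x|\le L\}}$. Then $\sup\Phi(t)\le\theta$ for all large $t$.
\end{lemma}

\begin{proof}
By scaling,
\begin{equation}\label{coer}
\int_0^hF(\psi)\,dy\le\frac{h^2}{2\ell(f)^2}\int_0^h\psi'^2dy\qquad\text{for }\psi\in H^1_0(0,h).
\end{equation}
So the nonincreasing energy $\iint(\frac12|\nabla\Phi|^2-F(\Phi))$ controls the $H^1$ norm of $\Phi$, and $\int_1^\infty\|\Phi_t\|_2^2\,dt<\infty$. Along some sequence $t_j\to\infty$, the functions $\Phi(t_j)$ converge locally in $C^1$ to a steady state $\phi\in H^1_0$, which is even in $x$.

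The quantity
\[
\int_0^h\Big(\frac12\phi_y^2-F(\phi)-\frac12\phi_x^2\Big)dy
\]
is constant in $x$ and integrable, so it vanishes. At $x=0$ we have $\phi_x=0$, and (\ref{coer}) gives $\phi(0,\cdot)=0$. Since $\Phi$ is nonincreasing in $|x|$, we get $\sup\Phi(t_j)\to0$. The maximum principle completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}(i)]
The argument of \cite{KZ} applies once the fuel is bounded from above in terms of $T$. Take $h<\ell(f)$ larger than the length of every plateau. Choose $\eps<\theta_0/2$ so that $f^+(S)=g(S+\eps)(1-S)_+$ has $\ell(f^+)>h$, and put $\delta=\eps/2$. Fix $\tau$ so that the right side of (\ref{old}) is at most $\eps/4$. Then take $d$ so close to $1$ that $T^{<\tau}\le m^{<\tau}+\eps/2$ for $t\ge\delta$. None of these choices involves $L$.

Given $L$, choose $L'$ with $G_\delta*\one_{[-L,L]}\le\eps/4$ outside $[-L',L']$. Let $\Phi$ be the solution in Lemma \ref{decay} for $f^+$ and $L'$, and choose $t_1$ with $\Phi(t_1-\delta)\le\theta_0-\eps$. By (\ref{old}) and (\ref{crude}), for $t\le t_1$ and large $A$,
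\[
T^{\ge\tau}\le\eps/4+CLe^{t_1}/a\le\eps/2 .
\]
Hence $T\le m+\eps$ on $[\delta,t_1]$, and there $S=T-\eps$ satisfies
\[
S_t+AuS_x\le\Delta S+f^+(S).
\]

Now use Lemma \ref{short}(iii) with $A$ large. If $y$ is not interior to a plateau, then (\ref{crude}) gives $S\le0$ on $[\delta,t_1]$. Inside a plateau, put $\xi=x-Au(y)t$. Since $T(\delta)\le P^1_\delta T_0+\delta$, we have $S(\delta)\le\one_{\{|\xi|\le L'\}}$. By comparison, $S(t)\le\Phi(t-\delta)$ in each plateau. Thus $T(t_1)\le\theta_0$ everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}(i)]
Let $h<\pi$ bound the lengths of the plateaus. Then $q_t\le Ce^{-\pi^2t/h^2}$, so we can fix $t$ with $e^t\sup q_t\le\theta_0/2$. By (\ref{crude}) and Lemma \ref{short}(iii), $T(t)\le\theta_0$ when $L/A$ is small.
\end{proof}

\section{An upper bound for the quenching size}

We show here that a large burnt region forces the appearance of one twice as large. No assumption on the sign of $\kappa_1-\kappa_d$ is made. Put $b=\sqrt{\kappa_d}$ and
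\[
\eta(\mu,\bar d)=\sup_{1/\bar d\le\lambda\le\bar d}\int_\R(1+x^2)\big(G_1(x)-\mu^{-1}G_\lambda(x)\big)_+dx .
\]
Then $\eta(\mu,\bar d)\to0$ as $\mu\to0$, and $\eta(1,\bar d)\to0$ as $\bar d\to1$.

\begin{prop}\label{macro}
For each $\gamma\in(0,1/5)$ there are $N$ and $\eta_0>0$, depending only on $\gamma$, with the following property. Suppose that $\mu_0\in(0,1]$ and $g_*>0$ satisfy
\[
\eta(\mu_0,\bar d)\le\eta_0,\qquad g(\mu_0(1-5\gamma))\ge g_* .
\]
Then there is $R_0=R_0(u,\Lambda,\gamma,\mu_0,g_*)$ such that a flame survives if, for some $t_1\ge0$, $x_1\in\R$ and $R_1\ge R_0$, both of the following hold.

{\rm(a)} At some time in $[t_1,t_1+R_1^2]$ we have $m\ge1-\gamma$ on $\{|x-x_1|\le NbR_1\}$.

{\rm(b)} For every $R\ge R_1$, the sources at times before $t_1-R^2$ contribute at most $\gamma/4$ to $m$ on $[t_1,t_1+2R^2]\times\{|x-x_1|\le3NbR\}$.
\end{prop}

\begin{proof}
Shift $(t_1,x_1)$ to the origin and let $N^2=26/\gamma$. Suppose that (a) holds with some $R\ge R_1$ in place of $R_1$, at a time $t_R\in[0,R^2]$. We claim that it holds with $2R$, at a time in $[t_R,t_R+R^2]$. Iterating the claim makes $\int m$ unbounded in time, which is impossible if the reaction stops.

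{\bf Step 1. The available source.}
Let $w(z)=(1+x^2/(bR)^2)^{-1}$, so that
\[
\frac{w(z)}{w(z')}\le2\Big(1+\frac{|x-x'|^2}{(bR)^2}\Big).
\]
For $t\le3R^2$ and $R_0$ large, the right side of (\ref{mom}) is at most $13b^2R^2$. Using Jensen's inequality for the lower bound, we get
\[
\tfrac1{28}w(z')\le\int w(z)p^d_t(z,z')\,dz\le28\,w(z').
\]
Let $\Omega_R$ be the restriction of $\Omega$ to times in $[-R^2,2R^2]$. Then
\begin{equation}\label{wm}
\int w\,d\Omega_R\le28\int w\,m(2R^2)\,dz\le28\pi HbR .
\end{equation}

{\bf Step 2. A transition layer.}
Let $\tau=R^2/M$, where $M\ge2$ will depend only on $\gamma$. For $s\in\mathcal I=[t_R+\tau,t_R+R^2]$ put
\[
v(s,x)=\int\Gamma_{\kappa_d\tau}(x-x')\,m(s-\tau,z')\,dz' .
\]
Then $|v_x|\le1/(b\sqrt\tau)$. By Lemma \ref{long},
\begin{equation}\label{mv}
m(s)-m^{<\tau}(s)=P^d_\tau m(s-\tau)=v(s)+O(\tau^{-1/4}).
\end{equation}
Moreover $P^d_\tau m(s-\tau)\ge P^d_{s-t_R}m(t_R)$. At $x=0$, Chebyshev's inequality bounds the latter from below by $(1-\gamma)(1-13/N^2)$. So $v(s,0)\ge1-2\gamma$ if $R_0$ is large.

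Suppose the claim fails. Then for each $s\in\mathcal I$ there is a point with $|x|\le2NbR$ at which $m<1-\gamma$, and hence $v<1-\gamma/2$. Thus $v(s,\cdot)$ takes a value in $[1-2\gamma,1-\gamma/2]$ in that range of $x$. By the bound on $v_x$, the set
\[
\mathcal E=\{(s,z):\ s\in\mathcal I,\ |x|\le3NbR,\ 1-3\gamma\le v\le1-\gamma/4\}
\]
has measure
\begin{equation}\label{E}
|\mathcal E|\ge\frac{\gamma HbR^3}{4\sqrt M}.
\end{equation}

{\bf Step 3. Most of the layer must burn.}
Let $k_t=(\Gamma_{\kappa_dt}-\mu_0^{-1}\Gamma_{\kappa_1t})_+$ and
\[
Z(s,z)=\int_{s'\le s-\tau}k_{s-s'}(x-x')\,\Omega_R(ds',dz').
\]
By (b) and (\ref{old}), on $\mathcal E$ we have
\[
m-T/\mu_0\le m^{<\tau}+Z+\gamma/4+C\mu_0^{-1}\tau^{-1/4}.
\]
Consider a point of $\mathcal E$ at which $m^{<\tau}<\gamma/8$ and $Z<\gamma/2$. For large $R_0$, (\ref{mv}) gives $1-4\gamma\le m\le1-\gamma/16$ there. The last display then gives $T\ge\mu_0(1-5\gamma)$, so that $\omega\ge g_*\gamma/16$. Consequently
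\[
\one_{\mathcal E}\le\frac8\gamma\,m^{<\tau}+\frac2\gamma\,Z+\frac{16}{\gamma g_*}\,\omega .
\]

Multiply by $w$, which is at least $(1+9N^2)^{-1}$ on $\mathcal E$, and integrate over $\mathcal I\times D$. For $t\le3R^2$, rescaling gives
\[
\int w(z)k_t(x-x')\,dz\le6\eta_0\,w(z').
\]
The integrals of $wm^{<\tau}$, $wZ$ and $w\omega$ are therefore at most $28\tau$, $6\eta_0R^2$ and $1$ times $\int w\,d\Omega_R$, respectively. With (\ref{wm}) and (\ref{E}) we obtain
\[
\frac1{\sqrt M}\le C_\gamma\Big(\frac1M+\eta_0+\frac1{g_*R^2}\Big),
\]
where $C_\gamma$ depends only on $\gamma$. This is false if we choose $M$ large, then $\eta_0$ small, and then $R_0$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $\theta_*(\Le)$ be the supremum of $\mu_0(1-5\gamma)$ over all pairs with $\eta(\mu_0,\bar d)\le\eta_0(\gamma)$. By the properties of $\eta$, it is positive and tends to $1$ as $\Le\to1$. If $\theta_0<\theta_*$, choose such a pair with $\mu_0(1-5\gamma)>\theta_0$, and apply Proposition \ref{macro} with $t_1=x_1=0$. Condition (b) is vacuous, and (a) holds at time zero if $L\ge2NbR_0$. Finally, $b\le C(1+A)$.
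\end{proof}

\section{Flame propagation}

We begin with a scalar lemma, which refines the subsolution argument of \cite{CKR}.

\begin{lemma}\label{spread}
Let $f$ be supported in $[\theta,\theta']$ and let $h>\ell(f)$. There are $r_*>0$, $c_*\in(0,1)$, $\theta_2>\theta$ and an open interval $J\subset(0,h)$ with the following property. Suppose that $T\ge0$ satisfies
\[
T_t\ge\Delta T+f(T)\qquad\text{for }0<t\le t_1,\ |x|<r_*+c_*t,\ 0<y<h,
\]
and that $T(0)\ge\theta'$ on $(-r_*,r_*)\times(0,h)$. Then $T\ge\theta_2$ for $t\le t_1$, $|x|\le c_*t$ and $y\in J$.
\end{lemma}

\begin{proof}
Take $I''\Subset(0,h)$ longer than $\ell(f)$. By (\ref{ell}), the energy $\iint(\frac12|\nabla\phi|^2-F(\phi))$ has a negative minimum on $H^1_0(Q)$, where $Q=(-r,r)\times I''$ and $r$ is large. A minimizer $\phi$ is a steady state in $Q$, with $0\le\phi\le\theta'$ and $\max\phi>\theta$. Extend it by zero.

Let $\Phi$ solve the Dirichlet problem in $(-r-1,r+1)\times(0,h)$ with initial data $\phi$. Then $\Phi\ge\phi$, and by the strong maximum principle $\Phi(1)>\phi$ on $\bar Q$. Hence there is $c_*\in(0,1)$ such that $\Phi(1,x,y)\ge\phi(x-x_0,y)$ whenever $|x_0|\le c_*$.

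Take $r_*=2r+2$. Comparison with translates of $\Phi$ and induction give
\[
T(t,x,y)\ge\phi(x-x_0,y)\qquad\text{for all }|x_0|\le r+1+c_*\lfloor t\rfloor .
\]
It remains to take $\theta_2\in(\theta,\max\phi)$, and for $J$ a small interval around the ordinate of a maximum point of $\phi$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t1}(ii) and \ref{t2}(ii)]
Let $I$ be the plateau, $\bar u$ the value of $u$ on it, and $\xi=x-A\bar ut$. In the variables $(t,\xi,y)$ there is no advection in $I$.

{\bf Step 1. A flame in the plateau.}
Choose $I'\Subset I$ of length $h$, with $h>\ell(f)$ in Theorem \ref{t1} and $h>\pi$ in Theorem \ref{t2}. Put
\[
f^-(T)=g(T)(1-\eps-T/\mu)_+ .
\]

In Theorem \ref{t1}, take $\mu=1-\eps$ and fix $\eps$ so small that $\ell(f^-)<h$.

In Theorem \ref{t2}, fix $\eps$ with $\pi/\sqrt{1-\eps}<h$, and leave $\mu\in(0,1]$ free for now. Testing (\ref{ell}) with a small multiple of $\sin\pi y$ shows that, for each $\mu$, there is $\theta_1>0$ such that $\ell(f^-)<h$ when $\theta_0=\theta_1$. The rate $g$ increases as $\theta_0$ decreases. We may thus use Lemma \ref{spread} for this one nonlinearity, with the same constants for all $\theta_0\le\theta_1$.

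Choose $\delta\in(0,1)$, depending only on $\eps$, $I$ and $I'$, so that $P^1_\delta T_0\ge1-\eps$ for $|\xi|\le L/2-1$ and $y\in I'$. This holds if a path started in $I'$ is sufficiently unlikely, before time $\delta$, to leave $I$ or to move by more than $1$ in $\xi$.

Let $L\ge2r_*+2$. Suppose that
\begin{equation}\label{hyp}
\text{(\ref{enth}) holds for }\ \delta\le t\le t_1,\ \ |\xi|\le r_*+c_*t,\ \ y\in I'.
\end{equation}
Then $g(T)n\ge f^-(T)$ in this region, and Lemma \ref{spread} gives
\begin{equation}\label{hot}
T\ge\theta_2>\theta_0\qquad\text{for }\delta\le t\le t_1,\ \ |\xi|\le c_*(t-\delta),\ \ y\in J .
\end{equation}

{\bf Step 2. The case $\Le\le1$.}
If $\sigma A^2\ge d$, then $\kappa_d\le\kappa_1$. Theorem \ref{t4} gives (\ref{hyp}) for every $t_1$, provided $\Le$ is near $1$ in Theorem \ref{t1}, or $\mu$ is fixed small in Theorem \ref{t2}. By (\ref{hot}) the flame survives.

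If $\sigma A^2<d$, the flame survives by Theorem \ref{t3} once $L\ge C_0(1+\sqrt{d/\sigma})$. The hypothesis $\theta_0<\theta_*(\Le)$ holds in both regimes. This completes the proof for $\Le\le1$.

{\bf Step 3. The case $\Le>1$: old sources are left behind.}
After a reflection in $x$, we may assume that $\bar u=\max u>0$. We will use (\ref{hot}) up to a time of order $A$, and then apply Proposition \ref{macro}.

First fix the parameters of that proposition. In Theorem \ref{t1}, take $\Lambda=2$, $\mu_0=1$ and $1-5\gamma>\theta_0$, with $d$ near $1$. In Theorem \ref{t2}, take $\gamma=1/10$ and $\mu_0$ small, with $\theta_0\le\mu_0/4$. Then $N$, $R_0$ and the constant $C_0$ of Theorem \ref{t3} stay fixed as $d\to1$ or $\theta_0\to0$, respectively. From here on, constants may also depend on $N$ and $C_0$.

By Theorem \ref{t3}, it suffices to treat $L\le C_0(1+A)$. We choose $L_1$ last, so we may assume that $A$ is as large as we wish.

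Let $K\ge1$, and set
\[
t_1=KA,\qquad x_1=A\bar ut_1,\qquad K'=2C_0+2K+1 .
\]
Because $u\le\bar u$, the function $e^{L+2t-\xi}$ is a supersolution of $T_t+AuT_x=\Delta T+T$, and so it dominates $T$. For $A\ge\max(1,\log(1/\theta_0))$, all sources up to time $t_1$ therefore lie in $\{\xi\le K'A\}$. For $A\ge r_*$, the region in (\ref{hyp}) lies in $\{\xi\ge-K'A\}$.

Seen from a point $(t,z)$ of that region, a source at $(s,z')$ satisfies
\[
x-x'\ge A\big(\bar u(t-s)-2K'\big).
\]
By (\ref{tail}), it follows that $m^{\ge\tau}\le Ce^{-c\tau}$ there for $\tau\ge\max(1,4K'/\bar u)$. Fix $\tau=\tau(K,\eps)$ so that this is at most $\eps/2$, and add (\ref{recent}) with $\eps/2$. We obtain (\ref{hyp}), and hence (\ref{hot}), provided that $d$ is near $1$ in Theorem \ref{t1}, or $\mu$ is small in Theorem \ref{t2}. These restrictions depend on $K$ but not on $A$.

The same argument verifies condition (b) of Proposition \ref{macro}. Let $s<t_1-R^2$, $t\in[t_1,t_1+2R^2]$ and $|x-x_1|\le3NbR$. Then $t-s\le3(t_1-s)$, and
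\[
x-x'\ge A\bar u(t_1-s)-K'A-3NbR\ge\tfrac12A\bar u(t_1-s)
\]
if $R\ge C\sqrt K$. By (\ref{tail}), these sources contribute at most $Ce^{-cR^2}$. Thus (b) holds whenever $R_1\ge C_1\sqrt K$, with $C_1$ independent of $K$ and $A$.

It remains to verify (a). For this we use the Feynman--Kac bound
\begin{equation}\label{fk}
n(t,z)\le\E\exp\Big(-\int_0^{\tau_1}g\big(T(t-s,X_s,Y_s)\big)ds\Big),\qquad0\le\tau_1\le t,
\end{equation}
where $(X,Y)$ is the process of Section 2 with diffusivity $d$.

{\bf Step 4. End of the proof of Theorem \ref{t1}(ii).}
Here $c_*$, $\theta_2$ and $J$ were fixed in Step 1, independently of $K$ and $d$. Choose $\tau_1\ge1$ such that, for all $y$ and all $d\in[1/2,1]$,
\[
\E\exp\Big(-g(\theta_2)\int_0^{\tau_1}\one_J(Y_s)\,ds\Big)\le\gamma/2 .
\]
Start a path at time $t_1$ from a point with $|x-x_1|\le c_*KA/4$. If $K$ is large, (\ref{tail}) shows that it stays in $\{|\xi|\le c_*KA/2\}$ for time $\tau_1$, with probability at least $1-\gamma/2$. This holds uniformly in $A\ge1$.

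Then (\ref{hot}) and (\ref{fk}) give $n(t_1)\le\gamma$ for $|x-x_1|\le c_*KA/4$. This is (a), with $R_1=c_*KA/(4Nb)$. Since $A/b\ge c$, we can fix $K$ so large that $R_1\ge\max(R_0,C_1\sqrt K)$. We then restrict $d$ as required in Step 3. By Proposition \ref{macro}, the flame survives.

{\bf Step 5. End of the proof of Theorem \ref{t2}(ii).}
Take $K=1$. Step 3 now fixes $\mu$, and Step 1 fixes $\theta_1$, $\theta_2$, $c_*$ and $J$. By (\ref{hot}), for $A\ge2$,
\[
T(t_1)\ge\theta_2\quad\text{on }\{|x-x_1|\le c_*A/2\}\times J,
\]
a set of measure comparable to $a$.

By (\ref{tail}), there is $N'>N$ such that, for every $R\ge1$, a path started in $\{|x-x_1|\le NbR\}$ leaves $\{|x-x_1|\le N'bR\}$ before time $R^2$ with probability at most $\gamma/2$. Since $T(t_1+s)\ge P^1_sT(t_1)$, Lemma \ref{long} gives, for all large $R$,
\[
T(t_1+s,z)\ge c_2/R\qquad\text{for }R^2/2\le s\le R^2,\ \ |x-x_1|\le N'bR .
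\]
Neither $c_2>0$ nor the required size of $R$ depends on $A$ or $\theta_0$.

If $\theta_0\le c_2/(2R)$ and $R$ is large, then $g(T)\ge g_0(c_2/(2R))\ge c_2/(4R)$ on this set. By (\ref{fk}) with $\tau_1=R^2/2$,
\[
n(t_1+R^2,z)\le\gamma/2+e^{-c_2R/8}\le\gamma\qquad\text{for }|x-x_1|\le NbR .
\]
Fix such an $R=R_1\ge\max(R_0,C_1)$, and let
\[
\theta_0\le\min\big(\theta_1,\ \mu_0/4,\ c_2/(2R_1)\big).
\]
Then (a) and (b) both hold, and the flame survives.
\end{proof}

\end{document}
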